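\documentclass[runningheads,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\nil}{\mathbf{null}}
\newcommand{\emp}{\mathrm{emp}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\alt}{\mathrm{alt}}
\newcommand{\T}[1]{\mathbf{#1}}
\newcommand{\pr}[1]{\mathtt{#1}}
\newcommand{\EXP}[1]{\textnormal{\textsc{#1ExpTime}}}

\begin{document}

\title{Aligned Symbolic Heaps: A Decidable and Expressively Complete
Fragment for Entailment Checking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Aligned Symbolic Heaps}
\institute{}
\maketitle

\begin{abstract}
We introduce \emph{alignment}, a decidable property of inductive definitions in
symbolic-heap separation logic: every small cut of a heap induces a small cut of
its unfolding tree. We show that entailments with an aligned right-hand side are
decidable for \emph{arbitrary} definitions on the left-hand side, subject to a
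condition on disequalities that cannot be dropped. The problem is
\EXP{2-}-complete if the alignment constant is polynomial, a case that strictly
contains the progressing--connected--established, restricted and safe fragments.
In general it is \EXP{4-}-complete.

Further, we show that alignment costs no expressiveness. An established symbolic
heap has \emph{heap automata} if and only if it is equivalent to an aligned,
established one.
\end{abstract}

\section{Introduction}\label{sec:intro}

Verification tools based on \emph{separation logic}~\cite{Rey02} describe memory
by symbolic heaps. Data structures enter through predicates that the user
specifies in a \emph{system of inductive definitions} (SID), and proof
obligations take the form of \emph{entailments} $\varphi\models\psi$. For
unrestricted SIDs, entailment is undecidable~\cite{AGHKO14}.

\paragraph{Entailment checking with heap automata.}
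Jansen, Katelaan, Matheja, Noll and Zuleger~\cite{JKMNZ17} proved that
$\varphi\models\psi$ is decidable if the SID is \emph{established}, both formulas
are \emph{determined}, and every predicate comes with a \emph{heap automaton}
accepting the reduced symbolic heaps that entail it. Their theorem prescribes no
format for the rules, but the automata have to be supplied by the user.

Later work gave up this generality in return for automation. It builds on three
conditions of Iosif et al.~\cite{IRS13}: each rule allocates exactly one cell
(\emph{progress}), this cell points to the first argument of each call
(\emph{connectivity}), and each quantified variable is eventually allocated
(\emph{establishment}). Entailment in this \emph{PCE fragment} is
\EXP{2-}-complete~\cite{KMZ19,MPZ23,EIP20}. Echenim, Iosif and Peltier replaced
establishment by a restriction on disequalities~\cite{EIP21a}, and then showed
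that connectivity and this restriction are needed on the right-hand side
only~\cite{EIP21b}. Their \emph{safe} entailments are the most general decidable
class of symbolic-heap entailments that we know of. They require progress on both
sides, and every cell described by $\psi$ must be reachable from a bounded number
of variables. Bozec et al.~\cite{BPPS24} translate further definitions into the
PCE fragment by a procedure that need not terminate.

The situation for graph grammars is similar. Formats that guarantee
recognizability are known~\cite{Cou91,CIZ24}, and formats that capture \emph{all}
recognizable sets are known for treewidth two~\cite{Dou22,BIZ25}. Higher
treewidth is listed as open in~\cite{BIZ25}.

\paragraph{Problem statement.}
We look for a condition on $\psi$ that can be checked, that makes entailment
decidable without assumptions on $\varphi$ and without supplied automata, and
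that covers every established predicate that has heap automata.

\paragraph{Motivating example.}
Lists of even length are defined by the base rule $\emp:\{x=y\}$ together with
either of the rules
\begin{align*}
\pr{ev}(x,y)&\Leftarrow\exists u\,z\,.\;x\mapsto u*u\mapsto z*\pr{ev}(z,y),\\
\pr{nest}(x,y)&\Leftarrow\exists u\,z\,.\;x\mapsto u*z\mapsto y*\pr{nest}(u,z).
\end{align*}
Cut a long list in the middle, so that the halves share a single location. In the
unfolding tree of $\pr{ev}$, deleting one node separates the halves. A bounded
amount of information then tells us how the first half contributes to an
unfolding. In the tree of $\pr{nest}$, every application of the recursive rule
owns a cell in each half. Such long-distance synchronization is what allows SIDs
to simulate context-free grammars. \emph{Alignment} excludes it and asks for
nothing else.

\paragraph{Contributions.}
\begin{itemize}
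\item Alignment is decidable, and \EXP{}-complete. The optimal \emph{alignment
constant} $c(\psi)$ is computable (Theorem~\ref{thm:align}).
\item Entailment is decidable for arbitrary $\varphi$ if $\psi$ is aligned and
\emph{tame} (Theorem~\ref{thm:main}). Tameness is a condition on disequalities
that all established and all restricted formulas satisfy. It is not needed if
$\varphi$ is established.
\item The problem is \EXP{2-}-complete for polynomial $c(\psi)$, which strictly
extends the safe class. It is \EXP{3-}-complete for exponential $c(\psi)$ and
\EXP{4-}-complete in general (Theorem~\ref{thm:complexity}).
\item An established symbolic heap has heap automata of every order if and only
if it is equivalent to an aligned, established one (Theorem~\ref{thm:expr}). No
algorithm can work from the mere promise that such automata exist
(Proposition~\ref{prop:promise}).
\end{itemize}

Several ingredients come from earlier work. Measuring how a tree alternates
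across a cut is an idea of Boja\'nczyk and Pilipczuk~\cite{BP22}, and
Theorem~\ref{thm:expr} rests on their definable tree
decompositions~\cite{BP16,BP22}. Alignment is a quantitative relative of the
\emph{rank-decreasing} transductions of Boja\'nczyk and Ohlmann~\cite{BO24}, and
Lemma~\ref{lem:decomp} is a variant of their observation that definable
transductions are rank-decreasing. Summarizing a heap by partial unfoldings goes
back to~\cite{KMZ19,MPZ23,EIP21a}, and the reduction to models with little
aliasing follows~\cite{EIP21a}. Iteration with a period appears in~\cite{BIZ25}.
Our lower bound refines the defect-detecting scheme of~\cite{EIP20}.

\paragraph{Organization of the paper.}
Section~\ref{sec:sh} fixes the logic and Section~\ref{sec:aligned} introduces
alignment. Entailment is decided in Section~\ref{sec:entail}.
Section~\ref{sec:expr} relates alignment to heap automata, and
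Section~\ref{sec:concl} concludes. Two longer proofs are given in the appendix.

\section{Symbolic Heaps}\label{sec:sh}

\paragraph{Basic Notation.}
A \emph{value} is either one of infinitely many \emph{locations} or $\nil$. A
\emph{heap} $h$ is a finite partial map from locations to non-empty tuples of
values. We view it as a set of \emph{cells}, each with an \emph{address} and
\emph{fields}. A \emph{stack} $s$ maps variables to values, and $(s,h)$ is a
\emph{state}. We write $\val(\cdot)$ for the set of values occurring in an object.
A \emph{renaming} is a permutation of the values that fixes $\nil$. A \emph{copy
over $W$} of an object is its image under a renaming that fixes $W$ pointwise.

\paragraph{Syntax.}
A \emph{symbolic heap} has the form
$\varphi(\T x)=\exists\T z\,.\,\Sigma*\Gamma:\Pi$. Here $\Sigma$ is a separating
conjunction of points-to assertions $x\mapsto\T y$, $\Gamma$ is a separating
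conjunction of predicate calls $P(\T y)$, and $\Pi$ is a set of equalities and
disequalities. The constant $\nil$ may be used in place of a variable. A symbolic
heap without calls is \emph{reduced}. An \emph{SID} is a finite set of rules
$P(\T x)\Leftarrow\varphi(\T x)$.

We also admit \emph{iterated calls} $P(\T y)^{[q]}$, with $q\ge1$ in unary. They
stand for any number of copies of $P(\T y)$ that is divisible by $q$. This is an
abbreviation for $P_0(\T y)$ with the rules
\begin{equation}\label{eq:chain}
P_0(\T y)\Leftarrow\emp,\qquad
P_j(\T y)\Leftarrow P(\T y)*P_{(j+1)\bmod q}(\T y)\quad(0\le j<q),
\end{equation}
so it adds no expressive power. It only affects the shape of unfolding trees.

Throughout, $n$ is the size of the input and $w$ is the largest size of one rule
or formula in it. Moreover, $v\ge1$ is the largest number of variables in one
rule or formula.

\paragraph{Unfoldings and Semantics.}
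An \emph{unfolding tree} of $\varphi$ is a finite tree whose root is labelled
$\varphi$. Each node has one child per ordinary call in its label, and a multiple
of $q$ children per iterated call. A child is labelled by the body of a rule for
the called predicate, with the arguments substituted for the parameters and with
fresh quantified variables. The points-to assertions in the tree are its
\emph{cells}.

A \emph{valuation} assigns values to all variables of the tree so that all pure
formulas hold and the addresses of distinct cells receive distinct locations. It
determines a state in the obvious way, and the states so obtained are the
\emph{models} of $\varphi$. A tree is \emph{satisfiable} if it has a valuation. We
write $\varphi\models\psi$ if every model of $\varphi(\T x)$ is a model of
$\psi(\T x)$.

The equalities in an unfolding tree partition its variables and $\nil$ into
\emph{classes}. A class is \emph{allocated} if it contains the address of a cell.
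It is \emph{free} if it contains $\nil$ or a free variable of the root.

\begin{definition}
A symbolic heap is \emph{established} if, in each of its satisfiable unfolding
trees, every class is allocated or free. It is \emph{tame} if, in each such tree,
every disequality involves a free class or two allocated classes.
\end{definition}

Established symbolic heaps are tame. So are the \emph{restricted} ones
of~\cite{EIP21a,EIP21b}, in which every disequality involves a free variable.

\section{Aligned Symbolic Heaps}\label{sec:aligned}

\begin{definition}\label{def:aligned}
Let $t$ be a satisfiable unfolding tree. A \emph{cut} is a set $A$ of cells of
$t$. We call the cells in $A$ \emph{red} and the others \emph{blue}. The
\emph{boundary} $\partial A$ is the set of allocated classes that occur in both a
red and a blue cell. A set $X$ of nodes \emph{separates} $A$ if no connected
component of $t-X$ contains cells of both colours. The \emph{alternation}
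$\alt(t,A)$ is the least size of such a set.

For an integer $c\ge1$, a symbolic heap $\psi$ is \emph{$c$-aligned} if
\[\alt(t,A)\le c\cdot(|\partial A|+1)\]
for all its satisfiable unfolding trees $t$ and all cuts $A$. The least such $c$
is denoted by $c(\psi)$, with $c(\psi)=\infty$ if there is none. We call $\psi$
\emph{aligned} if $c(\psi)<\infty$.
\end{definition}

For instance, $\pr{nest}(x,y)$ is not aligned. The following criterion covers many
definitions that are.

\begin{lemma}\label{lem:pointer}
Let $d\ge1$. Suppose that from each satisfiable unfolding tree of $\psi$ one can
delete at most $d$ nodes, and all subtrees without cells, such that
\begin{enumerate}
\item every remaining node has exactly one cell, and
\item along every remaining edge, the address of one cell is in the same class as
a field of the other.
\end{enumerate}
Then $\psi$ is $d$-aligned.
\end{lemma}
\begin{proof}
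Given a cut $A$, delete in addition every node whose address lies in a class of
$\partial A$. There are at most $|\partial A|$ such nodes. Every edge that is left
joins cells of the same colour. Hence $\alt(t,A)\le d+|\partial A|$.\qed
\end{proof}

\begin{example}\label{ex:known}
A symbolic heap with progressing and connected rules is $1$-aligned: delete the
root. Safe entailments~\cite{EIP21b} also allow calls whose first argument is a
free variable, and disjunctions in $\psi$, which we express by auxiliary
predicates. Each free variable is allocated at most once, so deleting $O(n)$ nodes
suffices. Thus the right-hand side of a safe entailment is tame and
$O(n)$-aligned.
\end{example}

\begin{example}\label{ex:up}
Trees with parent pointers only, as in union--find structures, are defined by
$\pr{kid}(y)\Leftarrow\exists z\,.\,z\mapsto y*\pr{kid}(z)^{[1]}$. The formula
$r\mapsto\nil*\pr{kid}(r)^{[1]}$ is established and $1$-aligned. Its models have
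arbitrarily many cells without incoming pointers. It is therefore not equivalent
to any formula with connected rules.
\end{example}

Like the robustness properties of~\cite{JKMNZ17}, alignment can be checked by a
bottom-up analysis of unfolding trees.

\medskip\noindent\textbf{Alignment problem (\textsc{SL-Align}):}
Given an SID and a symbolic heap $\psi$, decide whether $\psi$ is aligned.

\begin{theorem}\label{thm:align}
\begin{enumerate}
\item The constant $c(\psi)$ is computable in time $(n2^{v^2})^{O(1)}$. If it is
finite, then $\log c(\psi)\le(n2^{v^2})^{O(1)}$.
\item The symbolic heap $\psi$ is aligned if and only if $\alt(t,A)$ is bounded
over all its satisfiable unfolding trees $t$ and all cuts with
$|\partial A|\le2v$.
\item \textnormal{\textsc{SL-Align}} is \EXP{}-complete, and solvable in
polynomial time for bounded $v$. Tameness and establishment are decidable in
\EXP{}.
\end{enumerate}
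\end{theorem}
\begin{proof}
We generate the pairs $(t,A)$ by a tree grammar whose two weights add up to
$\alt(t,A)$ and $|\partial A|$. Alignment fails precisely if some pumpable context
increases the first weight but not the second. The full proof is in
Appendix~\ref{app:align}.\qed
\end{proof}

\section{Entailment Checking}\label{sec:entail}

\noindent\textbf{Aligned entailment problem (\textsc{SL-AEntail}):}
Given an SID and symbolic heaps $\varphi(\T x),\psi(\T x)$ such that $\psi$ is
aligned, and $\psi$ is tame or $\varphi$ is established, decide whether
$\varphi\models\psi$.

\begin{theorem}\label{thm:main}
\textnormal{\textsc{SL-AEntail}} is decidable in time $2^{n^{(cw)^{O(1)}}}$, where
$c=c(\psi)$.
\end{theorem}

Neither hypothesis can be removed. Without alignment, entailment is undecidable
even for established SIDs~\cite[Theorem~6]{EIP21b}. Without the condition on
disequalities, it is undecidable even for progressing and connected
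rules~\cite{EIP22}, and hence for $c=1$.

Renamings preserve satisfaction, so it suffices to consider one stack $s$ for each
pattern of equalities among $\T x$ and $\nil$. We fix such a stack and put
$K=s(\T x)\cup\{\nil\}$.

\subsection{Derivations}

We \emph{expand} the input in three steps. We add rules
$\pr{Goal}_\varphi(\T x)\Leftarrow\varphi$ and
$\pr{Goal}_\psi(\T x)\Leftarrow\psi$. We replace iterated calls according
to~\eqref{eq:chain}. Finally, we replace each points-to assertion with $m$ fields
by a call to a predicate $C_m$ with the single rule
$C_m(x,\T y)\Leftarrow x\mapsto\T y$. The cells and pure formulas of the
unfoldings stay the same. Alignment always refers to the unfolding trees
\emph{before} expansion.

An \emph{atom} is a predicate applied to values. An \emph{instance} of an expanded
rule assigns values to its variables such that its pure formulas hold. It has one
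atom as its \emph{head} and one atom for each call. A \emph{derivation} is a finite
tree of instances in which the heads of the children of each node are the calls of
that node, and in which the $C_m$-leaves form a heap. We call these leaves
\emph{cells}. Then $s,h\models\varphi$ if and only if there is a derivation with
head $\pr{Goal}_\varphi(s(\T x))$ and heap $h$, and likewise for $\psi$.

For a node $u$ with head $a$, let $W_u=\val(a)\cup K$. A derivation is
\emph{scoped} if, for each node $u$, every value that occurs both inside and
outside the subtree of $u$ belongs to $W_u$. The values of that subtree that are
not in $W_u$ are its \emph{private} values. A derivation with root instance $\rho$
and subderivations $E_1,\dots,E_r$ is scoped if and only if
\begin{itemize}
\item[$(\ast)$] all $E_i$ are scoped, and their sets of private values are disjoint
from each other and from $\val(\rho)\cup K$.
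\end{itemize}

\begin{lemma}\label{lem:scoped}
If $\varphi$ is established, then each of its models has a scoped derivation. If
$\psi$ is tame and some model of $\varphi$ with stack $s$ violates $\psi$, then so
does one that has a scoped derivation.
\end{lemma}
\begin{proof}
Call a valuation of an expanded unfolding tree \emph{generic} if distinct classes
share only values in $K$. A class that occurs inside and outside a subtree
contains $\nil$ or an argument of the call at the root of that subtree. Hence
generic valuations give scoped derivations. If $\varphi$ is established, every
valuation is generic, because distinct allocated classes have distinct values.

Now let $\psi$ be tame, and let the valuation $\nu$ give a model $(s,h)$ of
$\varphi$ that violates $\psi$. Assign a fresh location of its own to every class
that is not allocated and whose value is not in $K$. This yields a generic
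valuation with a state $(s,h')$. Let $\pi$ map the fresh locations back to their
old values and fix all other values.

Suppose that a valuation $\mu$ witnesses $s,h'\models\psi$. Then $\pi\circ\mu$
satisfies the equalities and has the state $(s,h)$. It satisfies disequalities
between allocated classes because $\pi$ fixes $\dom(h')$. It satisfies those
involving a free class because $\pi^{-1}(k)=\{k\}$ for all $k\in K$. By tameness
there are no others. So $s,h\models\psi$, a contradiction.\qed
\end{proof}

\subsection{Cutting Derivations}

A derivation of $\varphi$ cuts its heap at every node. We need a \emph{single}
derivation of $\psi$ that behaves well at all these cuts, and does so consistently.

Let $D$ be a derivation. For a set $S$ of nodes, let $\delta(S)$ be the number of
edges with exactly one end in $S$. For a set $A$ of cells, consider the node sets
that contain exactly the cells in $A$. Among those with minimal $\delta$, let
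$S(A)$ be one with the fewest nodes.

\begin{lemma}\label{lem:sort}
Let $\psi$ be $c$-aligned, let $s,h\models\psi$, and fix a linear order on the
cells of $h$. Then there is a derivation $D$ of $\psi$ for $(s,h)$ such that
\[\delta(S(A))\le5wc(k+1)\]
for every interval $A$ that shares at most $k$ values with the other cells of $h$.
\end{lemma}
\begin{proof}
Take an unfolding tree $t$ of $\psi$ and a valuation with state $(s,h)$. Expansion
turns each node of $t$ into a rule node, one leaf per cell, and one \emph{chain}
of instances of~\eqref{eq:chain} per iterated call. The children that belong to an
iterated call can be attached to its chain in any order. We sort them by the least
cell in their subtree, putting subtrees without cells last. This defines $D$.

Let $A$ be as in the statement. Distinct allocated classes have distinct values,
so $|\partial A|\le k$. Hence some $X$ with $|X|\le c(k+1)$ separates $A$ in $t$.
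Give each component of $t-X$ the colour of its cells, or blue if it has none. We
colour $D$ as follows, with cells keeping their colours. Nodes arising from
$u\notin X$ get the colour of $u$. For $u\in X$, the rule node is blue, and a chain
node gets the colour of the least cell in the subtree attached to it, or blue if
there is no such cell.

There are four kinds of edges whose ends may differ in colour.
\begin{itemize}
\item At most $|X|$ edges enter the rule nodes of $X$ from above.
\item At most $w|X|$ edges leave these rule nodes downwards.
\item Since $A$ is an interval, each chain of a node in $X$ changes colour at most
twice. This accounts for at most $2w|X|$ edges.
\item An edge from a chain of $u\in X$ to an attached subtree changes colour only
if that subtree meets $X$. Charge it to a topmost node of $X$ in the subtree. The
nearest proper ancestor of this node in $X$ is $u$, so no node is charged twice.
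This accounts for at most $|X|$ edges.
\end{itemize}
So the set of red nodes has $\delta\le(3w+2)|X|\le5wc(k+1)$.\qed
\end{proof}

Consistency follows from the classical uncrossing of minimum cuts~\cite{GH61}.

\begin{lemma}\label{lem:uncross}
If $A\subseteq A'$, then $S(A)\subseteq S(A')$. If $A$ and $A'$ are disjoint, then
so are $S(A)$ and $S(A')$.
\end{lemma}
\begin{proof}
Put $S=S(A)$ and $S'=S(A')$. Both $\delta(S\cap S')+\delta(S\cup S')$ and
$\delta(S\setminus S')+\delta(S'\setminus S)$ are at most $\delta(S)+\delta(S')$.
If $A\subseteq A'$, then $S\cup S'$ contains exactly the cells in $A'$, so
$\delta(S\cap S')\le\delta(S)$. As $S\cap S'$ contains exactly the cells in $A$,
minimality gives $S\cap S'=S$. If $A$ and $A'$ are disjoint, the same argument with
the second inequality gives $S\setminus S'=S$.\qed
\end{proof}

\subsection{Summaries}

A \emph{piece} is a derivation in which some calls, the \emph{holes}, have been
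left without a child. Its \emph{sequent} is $\Gamma\vdash a$, where $a$ is its head
and $\Gamma$ is the multiset of its holes. The \emph{profile} of a family of pieces
is the multiset $p$ of their sequents, and $|p|$ is the number of atoms in $p$. The
components of a node set $S$ in a derivation form a family of pieces with
$|p|\le\delta(S)+1$.

We write $p\rhd p'$ if $p'$ is the profile of a family of pieces built from
instances other than cells and from the sequents of $p$, each of which is used as
an instance exactly once. In this case, every family with profile $p$ extends to a
family with profile $p'$ and the same cells.

\begin{definition}
Let $W\supseteq K$ be finite. A \emph{summary over $W$} is a pair $(p,L)$ of a
profile $p$ and a set $L\subseteq\val(p)\setminus W$. A heap $g$ \emph{realizes} it
if some copy $g'$ of $g$ over $W$ consists of the cells of a family of pieces with
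profile $p$, and $\val(g')\cap\val(p)\subseteq W\cup L$.
\end{definition}

Thus $L$ marks the values of $p$ that may be private to $g$. The unmarked values
outside $W$ may later be matched with private values of other heaps.

Let $c=c(\psi)$ and $M=10wc(w+1)+1$. We assign a set $U(E)$ of summaries to every
scoped derivation $E$, by induction. Let $E$ have root instance $\rho$, head $a$
and subderivations $E_1,\dots,E_r$. Put $W=\val(a)\cup K$ and $V=\val(\rho)\cup K$.
Let $p_0=\{{}\vdash a\}$ if $E$ is a cell, and let $p_0$ be empty otherwise. Then
$U(E)$ consists of all copies over $W$ of the summaries $(p,L)$ with $|p|\le M$ for
which there are $(p_i,L_i)\in U(E_i)$ such that
\begin{equation}\label{eq:step}
\begin{gathered}
V,L_1,\dots,L_r\text{ are pairwise disjoint},\qquad
p_0+p_1+\dots+p_r\rhd p,\\
L=\bigl(\val(p)\cap(V\cup L_1\cup\dots\cup L_r)\bigr)\setminus W.
\end{gathered}
\end{equation}

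\begin{lemma}\label{lem:summary}
Let $E$ be a scoped derivation of $\varphi$ for $(s,h)$. Then $s,h\models\psi$ if
and only if $U(E)$ contains
$\bigl(\{{}\vdash\pr{Goal}_\psi(s(\T x))\},\emptyset\bigr)$.
\end{lemma}
\begin{proof}
\emph{If.} We show by induction that the heap $g$ of any scoped derivation $E$
realizes all summaries in $U(E)$. Realization is invariant under copies over $W$,
so consider $(p,L)$ as in~\eqref{eq:step}. The claim is clear if $E$ is a cell.
Otherwise, let $g_i$ be the heap of $E_i$, and let $W_i\subseteq V$ be the set $W$
of $E_i$. By induction, a copy $g_i'$ of $g_i$ over $W_i$ consists of the cells of
a family with profile $p_i$, and $\val(g_i')\cap\val(p_i)\subseteq W_i\cup L_i$.

Rename the values of $g_i'$ outside $W_i\cup\val(p_i)$ to fresh ones, separately
for each $i$. This does not change $p_i$. Now every value of $g_i'$ outside $W_i$
is fresh or lies in $L_i$. Therefore these values are outside $V$ and are distinct
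for distinct $i$. By $(\ast)$, the union $g'$ of the $g_i'$ is a copy of $g$ over
$V$. Since $p_1+\dots+p_r\rhd p$, it consists of the cells of a family with profile
$p$. Finally, $\val(g')\cap\val(p)\subseteq W\cup L$ by the choice of $L$.

At the root we have $W=K$. So a copy of $h$ over $K$ satisfies $\psi$ with stack
$s$, and then so does $h$.

\emph{Only if.} Order the cells of $h$ from left to right in $E$, and take $D$ from
Lemma~\ref{lem:sort}. For each node $u$ of $E$, the cells below $u$ form an
interval $A_u$. As $E$ is scoped, $A_u$ shares at most $|W_u|\le2w+1$ values with
the other cells. Let $S_u=S(A_u)$, except that $S_u$ is all of $D$ if $u$ is the
root. Then the profile $p_u$ of $S_u$ satisfies $|p_u|\le M$.

By Lemma~\ref{lem:uncross}, the sets $S_{u_1},\dots,S_{u_r}$ of the children of $u$
are disjoint subsets of $S_u$. They contain all cells of $S_u$, unless $u$ is
itself a cell. In both cases $p_0+p_{u_1}+\dots+p_{u_r}\rhd p_u$. By induction,
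$(p_u,L_u)\in U(E|_u)$ for some set $L_u$ of private values of the subtree $E|_u$.
Indeed, $(\ast)$ provides the disjointness in~\eqref{eq:step}, and the set $L$
defined there again consists of private values. At the root,
$p_u=\{{}\vdash\pr{Goal}_\psi(s(\T x))\}$ has values in $K$ only, so
$L_u=\emptyset$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Compute $c$ by Theorem~\ref{thm:align}. The \emph{type} of a scoped derivation $E$
with head $a$ and heap $g$ is $(a,\,\dom(g)\cap W,\,U(E))$. It is determined by the
root instance and the types of the subderivations. Conversely, take an instance and
types of scoped derivations for its calls. If the second components of these types
are pairwise disjoint, then renaming private values apart gives a scoped
derivation, by $(\ast)$. Hence the set of all types is a least fixed point, which we
compute up to copies over $K$. By Lemmas~\ref{lem:scoped} and~\ref{lem:summary},
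the entailment fails for $s$ if and only if some type with head
$\pr{Goal}_\varphi(s(\T x))$ lacks the summary of Lemma~\ref{lem:summary}.

It remains to bound the cost. A summary has at most $M$ atoms and $Mw$ values. So
there are $n^{(cw)^{O(1)}}$ summaries up to copies over $W$, and exponentially many
types in this number. One application of~\eqref{eq:step} involves $(cw)^{O(1)}$
values, which can be drawn from a fixed pool.

We decide $p\rhd p'$ by a second fixed point. It collects all pairs
$(q,\Gamma\vdash b)$, with $q\subseteq p$ and $\Gamma$ a submultiset of the holes of
$p'$, such that one piece with sequent $\Gamma\vdash b$ can be built using exactly
the sequents in $q$. This set is invariant under copies over
$\val(p)\cup\val(p')$, and an instance has at most $w$ variables. So $w$ additional
values suffice. We then check whether $p$ can be distributed over the sequents of
$p'$. This takes time $n^{(cw)^{O(1)}}$.

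Each instance has at most $w$ calls, and there are $w^{O(w)}$ stacks to consider.
The stated bound follows.\qed
\end{proof}

\subsection{Complexity}

\begin{theorem}\label{thm:complexity}
\textnormal{\textsc{SL-AEntail}} is \EXP{4-}-complete. It is \EXP{3-}-complete on
instances with $c(\psi)\le2^n$, and \EXP{2-}-complete on instances with
$c(\psi)\le n$. The same holds with any polynomial of positive degree in place of
$n$. If $c(\psi)$ and $w$ are bounded, the problem is in \EXP{}.
\end{theorem}

The lower bounds share one construction, which is given in
Appendix~\ref{app:hard}.

\begin{lemma}\label{lem:hard}
Let $\mathcal M$ be a fixed alternating Turing machine. Suppose we are given an
input word and a number $k$ in binary such that $\mathcal M$ uses at most $2^{2^k}$
tape cells on this word. Then one can construct in polynomial time established
$\varphi,\psi$ with $c(\psi)=O(2^k)$ such that $\varphi\models\psi$ if and only if
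$\mathcal M$ rejects.
\end{lemma}

\begin{proof}[of Theorem~\ref{thm:complexity}]
The upper bounds follow from Theorem~\ref{thm:main}, since $c(\psi)$ is at most
doubly exponential by Theorem~\ref{thm:align}. Alternating space $S$ equals
deterministic time $2^{O(S)}$~\cite{CKS81}. For a polynomial $p$ in the length of
the input word, apply Lemma~\ref{lem:hard} with $k=\lceil\log p\rceil$, $k=p$ and
$k=2^p$, and pad the resulting instance. This gives hardness for \EXP{2-},
\EXP{3-} and \EXP{4-}, respectively.\qed
\end{proof}

By Examples~\ref{ex:known} and~\ref{ex:up}, the \EXP{2-} case strictly contains the
safe entailments. It also contains the progressing, connected and left-established
entailments of~\cite[Theorem~5]{EIP21b}.

\section{Expressiveness}\label{sec:expr}

We recall the automaton model of~\cite{JKMNZ17}. A \emph{heap automaton} has a
finite set of states, a subset of final states, and a decidable set of transitions
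$q_1\dots q_m\xrightarrow{\chi}q$, where $\chi$ is a symbolic heap with $m$ ordinary
calls. It assigns $q$ to a reduced $\tau$ if $\varepsilon\xrightarrow{\tau}q$, and
accepts $\tau$ if it assigns a final state to it. It must be \emph{compositional}:
it assigns $q$ to $\chi[P_1/\tau_1,\dots,P_m/\tau_m]$ if and only if
$q_1\dots q_m\xrightarrow{\chi}q$ for some states $q_i$ assigned to the $\tau_i$. A
reduced symbolic heap is \emph{well-determined} if it has exactly one model up to
renaming.

\begin{definition}
A \emph{heap automaton of order $\alpha$ for $\psi(\T x)$} reads symbolic heaps with
at most $\alpha$ free variables and at most $\alpha$ arguments per call. It accepts
a well-determined reduced $\sigma(\T x)$ if and only if $\sigma\models\psi$.
\end{definition}

In~\cite{JKMNZ17}, the order has to be at least the arity of every predicate in the
SID. Left-hand sides of arbitrary arity thus call for automata of every order.

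\begin{theorem}\label{thm:expr}
For an established symbolic heap $\psi(\T x)$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\psi$ has a heap automaton of every order $\alpha\ge|\T x|$.
\item[(b)] $\psi$ has a heap automaton of order $3v$.
\item[(c)] $\psi$ is equivalent to an aligned, established symbolic heap.
\end{enumerate}
In (c), at most $3v$ variables per rule are needed.
\end{theorem}

Clearly (a) implies (b). For the other implications, let $s$ and $K$ be as before
and let $W\supseteq K$ be finite. If the heaps $f$ and $g$ allocate disjoint subsets
of $W$, we write $f\oplus_Wg$ for a union of copies of $f$ and $g$ over $W$ that
share no value outside $W$. We write $g\approx_Wg'$ if
$\dom(g)\cap W=\dom(g')\cap W$ and, for all such $f$,
\begin{equation}\label{eq:nerode}
s,f\oplus_Wg\models\psi\quad\text{iff}\quad s,f\oplus_Wg'\models\psi.
\end{equation}

\subsection{From Alignment to Heap Automata}

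\begin{lemma}\label{lem:finite}
If $\psi$ is aligned, then $\approx_W$ has finite index.
\end{lemma}
\begin{proof}
Let $m=5wc(|W|+1)+1$. Suppose that $g$ and $g'$ allocate the same values of $W$ and
realize the same summaries $(p,L)$ over $W$ with $|p|\le m$. There are finitely many
such summaries up to copies over $W$, so it suffices to prove $g\approx_Wg'$.

Let $s,f\cup g\models\psi$, where $f$ and $g$ share only values in $W$. Apply
Lemma~\ref{lem:sort} with the cells of $g$ ordered first, and let $p$ be the profile
of $S(g)$. Then $g$ realizes $(p,(\val(p)\cap\val(g))\setminus W)$, and hence so
does $g'$. In the copy of $g'$ that witnesses this, rename all values outside
$W\cup\val(p)$ to fresh ones. The copy then shares only values in $W$ with $f$.
Substituting its pieces for those of $S(g)$ gives a derivation of $\psi$ for
$f\oplus_Wg'$. The converse is symmetric.\qed
\end{proof}

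\begin{proof}[of Theorem~\ref{thm:expr}, (c) implies (a)]
We may assume that $\psi$ itself is aligned. For reduced $\tau,\tau'$ with the same
number of free variables, at most $\alpha$, put $\tau\cong\tau'$ if
\[\chi[I/\tau]\models\psi\quad\text{iff}\quad\chi[I/\tau']\models\psi\]
for every $\chi(\T x)$ with a single call $I$ of matching arity. This is a
congruence for the replacement of calls. As in the Myhill--Nerode construction
of~\cite{JKMNZ17}, we take its classes as states, with the transitions
$[\tau_1]\dots[\tau_m]\xrightarrow{\chi}[\chi[P_1/\tau_1,\dots,P_m/\tau_m]]$. The
classes of formulas that entail $\psi$ are final. If there are finitely many
classes, then transitions are decidable: fix representatives and finitely many
distinguishing contexts, and use Theorem~\ref{thm:main}.

To bound the number of classes, fix $2\alpha+1$ values including $\nil$. Record for
$\tau(\T y)$ all triples $(s,s',[g])$ such that the stacks $s$ on $\T x$ and $s'$ on
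$\T y$ range over these values and $s',g\models\tau$. Here $[g]$ is the class of $g$
under $\approx_W$, for the stack $s$ and $W=K\cup s'(\T y)$. By
Lemma~\ref{lem:finite} there are finitely many possible records.

Let $\tau$ and $\tau'$ have the same record, and suppose
$\chi[I/\tau]\not\models\psi$. Regard $I\Leftarrow\tau$ as a rule. Since $\psi$ is
tame, Lemma~\ref{lem:scoped} gives a countermodel with a scoped derivation. After a
renaming, its heap is $f\oplus_Wg$, where $g$ is the heap below the call $I$ and
$(s,s',[g])$ is recorded for $\tau$. So $s',g'\models\tau'$ for some
$g'\approx_Wg$. Then $(s,f\oplus_Wg')$ satisfies $\chi[I/\tau']$ and violates
$\psi$. By symmetry, $\tau\cong\tau'$.\qed
\end{proof}

\subsection{From Heap Automata to Alignment}

Let $G(h)$ be the simple graph on $\dom(h)$ in which two locations are adjacent if
they occur in a common cell. A \emph{decomposition of $h$} is a rooted tree
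decomposition of $G(h)$ in which every cell is placed at a node whose bag contains
all its allocated values. Cuts, boundaries and alternation are defined as in
Definition~\ref{def:aligned}, with allocated locations in place of allocated
classes.

We use the following theorem~\cite[Corollary~2.2]{BP22}, which
strengthens~\cite[Theorem~2.4]{BP16}. \emph{For every $k$ there is a monadic
second-order (MSO) transduction, from graphs given as incidence structures, that has
at least one output on each graph of treewidth at most $k$, and whose every output
is the input graph together with a tree decomposition of optimum width.} These
decompositions may be forests.

\begin{lemma}\label{lem:decomp}
For every $k$ there is a monotone function $\beta$ such that every heap $h$ for which
$G(h)$ has treewidth at most $k$ has a decomposition $t$ of width at most $k$ with
$\alt(t,A)\le\beta(|\partial A|)$ for all cuts $A$.
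\end{lemma}
\begin{proof}
Fix an output of the transduction on $G(h)$. Its nodes are pairs of an element of
the input and one of a fixed number of \emph{layers}, and its relations are defined
by MSO formulas with set parameters~\cite{CE12}. Let $\mathfrak S$ be the incidence
structure of $G(h)$ expanded by these parameters and by the relation ``$b$ is a
field of the cell with address $a$''.

The allocated values of a cell form a clique, so there is a unique topmost node
whose bag contains them all. Place the cell there, and represent it as an extra leaf
below that node, given by its address in a new layer. The parent relation of the
resulting forest is definable in $\mathfrak S$ by MSO formulas whose quantifier rank
$r$ depends only on $k$.

Let $A$ be a cut with $|\partial A|=b$. Let $\mathfrak S_{\mathrm{red}}$ be the
substructure induced by the vertices and edges that come from red cells, and define
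$\mathfrak S_{\mathrm{blue}}$ likewise. The two cover $\mathfrak S$, every tuple of a
relation lies in one of them, and they overlap in a set $Z$ of at most $b+b^2$
elements. Give every node a colour whose substructure contains its underlying
element, with the cell leaves keeping their own colours.

By the Feferman--Vaught theorem for MSO~\cite{Mak04}, whether a blue node $y$ is the
parent of a red node $x$ depends on $x$ only through its layer and the rank-$r$ type
of $(\mathfrak S_{\mathrm{red}},Z,x)$, with the elements of $Z$ as constants. A node
has at most one parent. Hence the number of blue parents of red nodes is at most the
number of layers times the number of types, which is bounded in terms of $k$ and
$b$. The same holds with the colours exchanged. Join the forest by a new root with an
empty bag. This root and the parents just counted separate $A$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:expr}, (b) implies (c)]
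Fix a stack $s$ as before.

\smallskip\noindent\emph{Step 1: closed heaps.}
A heap is \emph{$W$-closed} if it allocates each of its values outside $W$. Call two
$W$-closed heaps \emph{interchangeable} if they allocate the same values of $W$ and
satisfy~\eqref{eq:nerode} for all $W$-closed $f$. We claim that this equivalence has
finite index whenever $|W\setminus\{\nil\}|\le3v$.

Describe $g$ by the reduced formula $\chi_g(\T y)$ that has one free variable per
value in $W\setminus\{\nil\}$ and one quantified variable per other location of $g$.
It lists the cells of $g$ and states that all its variables and $\nil$ are pairwise
distinct. Describe $f$ in the same way by $\chi_f(\T x)$, with these changes: values
in $K$ are denoted by free variables or $\nil$, the equalities of $s$ are added, all
other locations of $f$ and of $W$ are quantified, and there is a call $I$ whose
arguments denote $W\setminus\{\nil\}$.

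As $f$ and $g$ are $W$-closed, the models of $\chi_f[I/\chi_g]$ are exactly the
renamings of $(s,f\oplus_Wg)$. So this formula is well-determined, and it is accepted
if and only if $s,f\oplus_Wg\models\psi$. By compositionality, $g$ and $g'$ are
interchangeable if they allocate the same values of $W$ and the automaton assigns the
same sets of states to $\chi_g$ and $\chi_{g'}$. This proves the claim.

\smallskip\noindent\emph{Step 2: terms.}
Fix a set of $2v$ locations outside $K$, called \emph{names}. A \emph{term} is a
finite unordered tree with labels $(B,B',C)$. Here $B'\subseteq B$ are sets of names,
$B'$ is contained in the set $B$ of the parent, and $C$ is a set of cells over
$B\cup K$ whose record lengths occur in the input. There are finitely many labels.
The \emph{value} of a term is obtained by taking the multiset union of $C$ and the
values of the children, and then replacing the names in $B\setminus B'$ by fresh
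locations.

Let $\beta$ be given by Lemma~\ref{lem:decomp} for $k=2v-1$. A term is \emph{good} if
\begin{enumerate}
\item[(i)] its root has $B'=\emptyset$, every fresh location is the address of a
cell, and its value is a heap $h$ with $s,h\models\psi$, and
\item[(ii)] every cut with a boundary of size at most $6v$ has alternation at most
$\beta(6v)$.
\end{enumerate}
Every $h$ with $s,h\models\psi$ is a copy over $K$ of the value of a good term.
Indeed, $h$ is $K$-closed because $\psi$ is established. By Lemma~\ref{lem:scoped} it
has a scoped derivation, and the sets $(\val(\rho)\cup K)\cap\dom(h)$ of its
instances $\rho$ form a tree decomposition of $G(h)$ with bags of size at most $2v$.
Take the decomposition from Lemma~\ref{lem:decomp} and remove $K$ from its bags. Then
name the locations from the root downwards, so that each location keeps its name and
the names within a bag are distinct.

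\smallskip\noindent\emph{Step 3: a finite congruence.}
A \emph{$B$-forest} is a multiset of terms whose roots have $B'\subseteq B$. A
\emph{$B$-context} is a term with a marked node whose first label component is $B$. A
forest is inserted by adding its terms as children of the marked node. Put
$F\equiv_BF'$ if, in every $B$-context, inserting $F$ gives a good term exactly when
inserting $F'$ does.

This relation has finite index. Condition (ii) is an MSO property of labelled trees:
a fresh location corresponds to a connected set of nodes that carry its name, and
(ii) bounds the sizes of the boundary and of the separator by constants. So (ii)
depends on $F$ only through its MSO type of some fixed rank. For (i), let
$W=B\cup K$, and let $g$ be the union of the values of the terms in $F$. If $g$ is
not a heap, or if a fresh location of $F$ is not allocated, then (i) fails in every
context. Otherwise $g$ is $W$-closed. If (i) holds after insertion, the resulting
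value is a copy of $f\oplus_Wg$ over $K$, for a $W$-closed $f$ that depends only on
the context. So (i) depends only on the interchangeability class of $g$, and Step~1
applies.

The $B$-forests modulo $\equiv_B$ form a finite commutative monoid under union.
Choose $q\ge1$ such that $m^q=m^{2q}$ for all elements $m$ of all these monoids. The
\emph{sort} of a term $T$ consists of the set $B'$ at its root, the
$\equiv_B$-classes of $\{T\}$ for all $B\supseteq B'$, and the information whether
$T$ is good. There are finitely many sorts. The sort of $T$ is determined by its root
label and the numbers $r_\eta$ of its children of each sort $\eta$. It does not
change if $q$ is added to some $r_\eta\ge q$.

\smallskip\noindent\emph{Step 4: the SID.}
Introduce a variable $z_i$ for each name $i$, and a predicate $P_\theta$ for each
sort $\theta$, whose set of root names we denote by $B'_\theta$. Consider a label
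$(B,B',C)$ and numbers $0\le r_\eta<2q$ for the sorts $\eta$ with
$B'_\eta\subseteq B$. Let $\theta$ be the sort that they determine. We add a rule for
$P_\theta(\T x,\T z_{B'})$ that quantifies $\T z_{B\setminus B'}$ and contains
\begin{itemize}
\item the cells of $C$, with values in $K$ written as free variables or $\nil$,
\item $r_\eta$ ordinary calls $P_\eta(\T x,\T z_{B'_\eta})$ for each $\eta$,
\item an iterated call $P_\eta(\T x,\T z_{B'_\eta})^{[q]}$ for each $\eta$ with
$r_\eta\ge q$, and
\item the disequalities $z_i\ne x$ for all $i\in B\setminus B'$ and $x\in\T x$.
\end{itemize}
By induction on the height, the unfolding trees of $P_\theta$ correspond to the terms
of sort $\theta$. Carry this out, with separate predicates, for one stack $s$ of each
pattern. Add the rules $Q(\T x)\Leftarrow P_\theta(\T x):\Pi_s$, where $\theta$ is a
good sort for $s$ and $\Pi_s$ lists the equalities and disequalities of $s$.

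The unfolding trees of $Q(\T x)$ are the good terms with two cell-free nodes on top.
All their quantified variables are allocated, so $Q(\T x)$ is established. These
variables receive distinct locations that differ from the values of $\T x$. Hence the
models of each tree are the renamings of $(s,h)$, where $h$ is the value of the term.
By (i) and Step~2, $Q(\T x)$ is equivalent to $\psi$. Every rule has at most $3v$
variables, so $Q(\T x)$ is aligned by (ii) and Theorem~\ref{thm:align}(2).\qed
\end{proof}

\begin{remark}
Steps~2--4 apply to every renaming-closed set of models of an established formula for
which interchangeability has finite index. By Lemma~\ref{lem:finite}, aligned,
established symbolic heaps are therefore closed under conjunction and relative
complement. By Courcelle's theorem~\cite{Cou90}, they also capture every established
predicate that is definable in counting MSO.
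\end{remark}

One might hope to decide entailment directly for every right-hand side that has heap
automata. This is impossible.

\begin{proposition}\label{prop:promise}
Entailment between established symbolic heaps is undecidable, even under the promise
that $\psi$ has heap automata of every order. In particular, the formula in
Theorem~\ref{thm:expr}(c) cannot be computed from $\psi$ alone.
\end{proposition}
\begin{proof}
Given a deterministic Turing machine, one can compute a context-free grammar for the
words that do not encode a halting computation on the empty input~\cite{Har67}.
Encode words as $\nil$-terminated lists, with letters given by record lengths. The
grammar then becomes an established formula $\psi$. Its language misses at most one
word, so it is regular. Thus $\psi$ is equivalent to a right-linear definition, which
is aligned by Lemma~\ref{lem:pointer}, and $\psi$ has heap automata of every order.
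The predicate of all lists entails $\psi$ if and only if the machine does not
halt.\qed
\end{proof}

\section{Conclusion}\label{sec:concl}

A single decidable condition, alignment, can replace both the supplied automata
of~\cite{JKMNZ17} and the progress and connectivity conditions of later work. For
tame right-hand sides it leaves the left-hand side unrestricted, and the resulting
entailment problem has matching upper and lower complexity bounds.

Three questions remain open. Theorem~\ref{thm:expr} concerns established formulas,
and we have no analogue for formulas with dangling pointers. It starts from an
automaton of order $3v$, and we have not shown that the arity of the SID suffices as
the order. Finally, although alignment can be checked in polynomial time for bounded
$v$, it is not a rule-by-rule format like that of~\cite{BIZ25}. Finding an equally
expressive format of this kind is left for future work.

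\begin{thebibliography}{99}

\bibitem{AGHKO14} Antonopoulos, T., Gorogiannis, N., Haase, C., Kanovich, M.,
Ouaknine, J.: Foundations for decision problems in separation logic with general
inductive predicates. In: FoSSaCS (2014)

\bibitem{BO24} Boja\'nczyk, M., Ohlmann, P.: Rank-decreasing transductions.
arXiv:2401.13328 (2024)

\bibitem{BP16} Boja\'nczyk, M., Pilipczuk, M.: Definability equals recognizability
for graphs of bounded treewidth. In: LICS (2016)

\bibitem{BP22} Boja\'nczyk, M., Pilipczuk, M.: Optimizing tree decompositions in MSO.
Log. Methods Comput. Sci. 18(1) (2022)

\bibitem{BPPS24} Bozec, T., Peltier, N., Petitjean, Q., Sighireanu, M.: What is
decidable in separation logic beyond progress, connectivity and establishment? In:
IJCAR (2024)

\bibitem{BIZ25} Bozga, M., Iosif, R., Zuleger, F.: Regular grammars for sets of
graphs of tree-width~2. In: LICS (2025). arXiv:2408.01226

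\bibitem{BFGN14} Brotherston, J., Fuhs, C., Gorogiannis, N., Navarro P\'erez, J.A.: A
decision procedure for satisfiability in separation logic with inductive predicates.
In: CSL-LICS (2014)

\bibitem{CKS81} Chandra, A.K., Kozen, D.C., Stockmeyer, L.J.: Alternation. J. ACM
28(1) (1981)

\bibitem{CIZ24} Chimes, M., Iosif, R., Zuleger, F.: Tree-verifiable graph grammars.
In: LPAR (2024). arXiv:2402.17015

\bibitem{Cou90} Courcelle, B.: The monadic second-order logic of graphs~I:
Recognizable sets of finite graphs. Inf. Comput. 85(1) (1990)

\bibitem{Cou91} Courcelle, B.: The monadic second-order logic of graphs~V: On closing
the gap between definability and recognizability. Theor. Comput. Sci. 80(2) (1991)

\bibitem{CE12} Courcelle, B., Engelfriet, J.: Graph Structure and Monadic
Second-Order Logic. Cambridge University Press (2012)

\bibitem{Dou22} Doumane, A.: Regular expressions for tree-width~2 graphs. In: ICALP
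(2022)

\bibitem{EIP20} Echenim, M., Iosif, R., Peltier, N.: Entailment checking in
separation logic with inductive definitions is 2-EXPTIME hard. In: LPAR (2020)

\bibitem{EIP21a} Echenim, M., Iosif, R., Peltier, N.: Decidable entailments in
separation logic with inductive definitions: Beyond establishment. In: CSL (2021)

\bibitem{EIP21b} Echenim, M., Iosif, R., Peltier, N.: Unifying decidable entailments
in separation logic with inductive definitions. In: CADE (2021). Theorem numbers
refer to arXiv:2012.14361

\bibitem{EIP22} Echenim, M., Iosif, R., Peltier, N.: Entailment is undecidable for
symbolic heap separation logic formul\ae{} with non-established inductive rules. Inf.
Process. Lett. 173 (2022)

\bibitem{GH61} Gomory, R.E., Hu, T.C.: Multi-terminal network flows. J. SIAM 9(4)
(1961)

\bibitem{Har67} Hartmanis, J.: Context-free languages and Turing machine
computations. In: Proc. Symposia in Applied Mathematics, vol.~19 (1967)

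\bibitem{IRS13} Iosif, R., Rogalewicz, A., Simacek, J.: The tree width of separation
logic with recursive definitions. In: CADE (2013)

\bibitem{JKMNZ17} Jansen, C., Katelaan, J., Matheja, C., Noll, T., Zuleger, F.:
Unified reasoning about robustness properties of symbolic-heap separation logic. In:
ESOP (2017). Extended version on arXiv (2016)

\bibitem{KMZ19} Katelaan, J., Matheja, C., Zuleger, F.: Effective entailment checking
for separation logic with inductive definitions. In: TACAS (2019)

\bibitem{Mak04} Makowsky, J.A.: Algorithmic uses of the Feferman--Vaught theorem.
Ann. Pure Appl. Logic 126 (2004)

\bibitem{MPZ23} Matheja, C., Pagel, J., Zuleger, F.: A decision procedure for guarded
separation logic: Complete entailment checking for separation logic with inductive
definitions. ACM Trans. Comput. Log. 24(1) (2023)

\bibitem{Rey02} Reynolds, J.C.: Separation logic: A logic for shared mutable data
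structures. In: LICS (2002)

\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{thm:align}}\label{app:align}

\paragraph{Computing the alternation.}
Process a tree $t$ with a cut $A$ bottom-up. Each node collects the colours of its
own cells and the colours passed up by its children. If it collects both colours, it
is \emph{selected} and passes up nothing. Otherwise it passes up what it has
collected.

The selected nodes separate $A$. Each selected node $u$ is the top of a path,
possibly of length zero, that joins a node with a red cell to a node with a blue
cell, and whose other nodes have $u$ as their nearest selected ancestor. These paths
are disjoint, and every separating set meets each of them. So the number of selected
nodes is $\alt(t,A)$.

\paragraph{A weighted grammar.}
We extend the tracking automaton of~\cite{JKMNZ17}. A \emph{record} on a set $Y$ of
variables consists of
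\begin{itemize}
\item a partition of $Y\cup\{\nil\}$ into classes, with disequalities between them,
\item three flags per class: allocated, occurs in a red cell, occurs in a blue cell,
and
\item a set of colours, as in the procedure above.
\end{itemize}
Our tree grammar $\mathcal G$ builds a node of an unfolding tree in stages. It first
colours the cells of the node and forms the record of these cells and of the pure
formulas, on all variables of the rule. It then attaches the children one at a time
and merges their records into this one. Meanwhile it remembers the current call and,
for an iterated call, the number of children modulo the period. A step is blocked if
a class is allocated twice, the class of $\nil$ is allocated, or a disequality falls
within a class. Finally it \emph{closes} the node by restricting the record to the
parameters. Classes without a parameter or $\nil$ then \emph{disappear}. At the root,
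all classes disappear.

Closing has two weights $(a,b)$. We put $a=1$ if the node is selected and $a=0$
otherwise, and $b$ is the number of disappearing classes that carry all three flags.
All other steps have weight $(0,0)$.

The nonterminals are the pairs of a predicate and a record, and the pairs of a stage
of a rule and a record. There are $N\le n2^{O(v^2)}$ of them, and each production has
at most two on its right-hand side. We remove the unreachable and the unproductive
ones. The complete parse trees of $\mathcal G$ describe exactly the satisfiable
unfolding trees with cuts, and their total weights are $(\alt(t,A),|\partial A|)$. A
\emph{pump} is a parse tree from some nonterminal with one open leaf, labelled by the
same nonterminal. It is \emph{bad} if its total weight has $a>0$ and $b=0$.

\paragraph{A bad pump gives unbounded alternation on small cuts.}
Insert $j$ consecutive copies of a bad pump into a complete parse tree. Recolour blue
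all cells that are not created within these copies, and let $A'$ be the resulting
cut.

The copies interact with the rest of the parse tree through two records, each on at
most $v$ variables. A class that meets neither record and occurs in a red cell lies
wholly within the copies and disappears there. Its flags are unchanged, so it is not
in $\partial A'$, because the pump has $b=0$. Hence $|\partial A'|\le2v$.

Before recolouring, at least $j$ nodes were selected within the copies, each with its
own path. A path that uses a cell created below the copies passes through the node
that is under construction, or has just been closed, at the lower record. At most one
of the disjoint paths does so. The others still join cells of different colours, so
the alternation of $A'$ is at least $j-1$.

\paragraph{Without bad pumps, $\psi$ is aligned.}
Among the complete parse trees with weight $(a,b)$, take a smallest one. It contains
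no pump with second weight $0$, since such a pump would have weight $(0,0)$ and could
be removed.

Mark the nodes with positive second weight. There are at most $b$ of them. Let $Z$
consist of the root, the marked nodes and their ancestors. Each subtree hanging off
$Z$ has no repeated nonterminal on a branch, so it has fewer than $2^N$ nodes.
Deleting from $Z$ its marked and its branching nodes, at most $2b$ in total, leaves at
most $2b+1$ paths. No nonterminal repeats on such a path, so each has at most $N$
nodes. Thus $|Z|\le(2b+1)(N+1)$, and
\[a\le|Z|\cdot2^{N+2}\le c_0\,(b+1),\qquad\text{where }c_0=(N+1)2^{N+3}.\]
Together with the preceding paragraph this proves (2), and shows that $c(\psi)$ is
infinite or at most $c_0$.

\paragraph{Algorithms.}
For a given $c\le c_0$, the formula $\psi$ is $c$-aligned if and only if $a-cb\le c$
for all complete parse trees. For each nonterminal and each $i\le N+1$, compute the
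maximum of $a-cb$ over its parse trees with at most $i$ levels. If the values for $N$
and $N+1$ agree, they are the suprema. Otherwise some pump has $a-cb>0$, and the
supremum at the start symbol is infinite. All numbers have $N^{O(1)}$ bits. Binary
search over $c$ now proves (1) and the upper bounds for \textsc{SL-Align}.

Establishment fails if and only if, in some complete parse tree, a class that is not
free disappears without being allocated. To refute tameness, guess a disequality,
keep its two variables in all records up to the root, and inspect their classes there.
Both tests take exponential time.

For hardness we reduce from satisfiability of a predicate $P$, which is
\EXP{}-hard~\cite{BFGN14}. The formula $\exists\T z\,.\,P(\T z)*\pr{nest}(x,y)$ is
aligned if and only if $P$ is unsatisfiable.\qed

\section{Proof of Lemma~\ref{lem:hard}}\label{app:hard}

Put $\ell=2^k$. We write a configuration of $\mathcal M$ as a tape word in which
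exactly one symbol is annotated with a state. A \emph{window} consists of three
consecutive symbols, with padding at the ends of the tape. We may assume that each
non-halting configuration has two successors, numbered $d=1,2$. The symbol at a given
position of successor $d$ is $\mathit{next}_d(\gamma)$, where $\gamma$ is the window
centred at that position in the current configuration.

Our heaps are binary trees with root $r$ and labels from a finite set $\Lambda$. It
consists of the bits $\mathbb B=\{0,1\}$, the set $\mathbb W$ of windows, and markers
$\#_0,\#_1,\#_2,\$$. We write $x\mapsto_a(y,y')$ for a cell with label $a$ and
successors $y,y'$. The label is encoded by the number of trailing $\nil$ fields.

\paragraph{Long segments.}
A counter $\T b$ with values up to $k$ is a tuple of $O(\log(k+2))$ parameters, each
of which is $\nil$ or $r$. Consider the rules
\begin{align*}
\pr{eq}(r,\T b,x,y,x',y')&\Leftarrow\exists z\,z'.\;
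\pr{eq}(r,\T b-1,x,z,x',z')*\pr{eq}(r,\T b-1,z,y,z',y'),\\
\pr{eq}(r,\T 0,x,y,x',y')&\Leftarrow
x\mapsto_a(y,\nil)*x'\mapsto_a(y',\nil)\qquad(a\in\mathbb B).
\end{align*}
The first line abbreviates one rule for each position of the lowest set bit of $\T b$.
In all rules the bits are tested by equalities. The variable $r$ will be allocated in
every unfolding, so a wrong choice of rule forces $r=\nil$ and is unsatisfiable.

Started with counter value $k$, the predicate $\pr{eq}$ describes two chains that
spell the same word in $\mathbb B^\ell$. For $\Sigma\subseteq\Lambda$, we define in the
same way a predicate $\pr{seg}_\Sigma$ that describes one chain spelling a word in
$\Sigma^\ell$. The satisfiable unfolding trees of both predicates have $O(\ell)$ nodes.

\paragraph{The left-hand side.}
A \emph{block} is a chain that spells
\[\#_d\;e_0\,\gamma_0\;e_1\,\gamma_1\cdots e_m\,\gamma_m\;\$,\]
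where the \emph{counters} $e_i$ lie in $\mathbb B^\ell$, $e_0=0^\ell$, $e_m=1^\ell$,
and $\gamma_0,\dots,\gamma_m$ are the consecutive windows of some configuration. The
formula $\varphi(r)$ describes the finite trees of blocks that satisfy the following
conditions.
\begin{itemize}
\item The first block has marker $\#_0$ and holds the initial configuration, with any
number of blanks.
\item An existential configuration is followed by one block, marked $\#_1$ or $\#_2$.
\item A universal configuration is followed by two blocks, marked $\#_1$ and $\#_2$.
\item An accepting configuration is followed by nothing, and rejecting configurations
do not occur.
\end{itemize}
Apart from the counters, these conditions are checked by a top-down tree automaton of
polynomial size. We use one predicate for each of its states, and generate the
counters by $\pr{seg}_{\{0\}}$, $\pr{seg}_{\{1\}}$ and $\pr{seg}_{\mathbb B}$.

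\paragraph{The right-hand side.}
Let $\Sigma=\mathbb B\cup\mathbb W$ and $S=\mathbb W\cup\{\#_0,\#_1,\#_2\}$, and read
counters with the least significant bit first. A \emph{defect} is a downward path from
$r$ whose labels match one of the following patterns.
\begin{enumerate}
\item $\Lambda^*\,S\,1^+\,\mathbb W\,\mathbb B$. A counter overflows.
\item $\Lambda^*\,S\,1^*\,b\,\Sigma^\ell\,b$ or
$\Lambda^*\,S\,1^*0\,\mathbb B^*\,b\,\Sigma^\ell\,(1-b)$, with $b\in\mathbb B$. A
counter is incremented wrongly.
\item $\Lambda^*\,e\,\gamma\,\Sigma^*\,\$\,\#_d\,\Sigma^*\,e\,\gamma'$, with
$e\in\mathbb B^\ell$, $d\in\{1,2\}$, and windows $\gamma,\gamma'$ such that the centre
of $\gamma'$ differs from $\mathit{next}_d(\gamma)$. A transition is wrong.
\end{enumerate}
In a model of $\varphi$ without defects of the first two kinds, the counters of every
block are $0,1,\dots,2^\ell-1$ in this order. If there is no defect of the third kind
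either, the model is an accepting computation tree. Conversely, an accepting
computation tree gives a model without defects.

Let $\pr{tree}(x)$ describe all labelled binary trees, by the rules
$\pr{tree}(x)\Leftarrow\emp:\{x=\nil\}$ and
$\pr{tree}(x)\Leftarrow\exists z\,z'.\,x\mapsto_a(z,z')*\pr{tree}(z)*\pr{tree}(z')$.
Each regular part of a pattern has a finite automaton of constant size. For each of its
transitions $p\xrightarrow{a}p'$ we add
\[\pr{path}_p(x,y)\Leftarrow\exists z\,z'.\;
x\mapsto_a(z,z')*\pr{path}_{p'}(z,y)*\pr{tree}(z'),\]
together with the rule in which the two successors are exchanged. For each final state
$p$ we add $\pr{path}_p(x,y)\Leftarrow\emp:\{x=y\}$.

The formula $\psi(r)$ is a call to a predicate with one rule for each pattern and each
choice of $b$, $\gamma$ and $d$. This rule concatenates $\pr{path}$ calls for the
regular parts, one call of $\pr{seg}_\Sigma$ or $\pr{eq}$ where the pattern requires
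it, and a final call of $\pr{tree}$. A model of $\varphi$ satisfies $\psi$ if and only
if it has a defect. Hence $\varphi\models\psi$ if and only if $\mathcal M$ rejects.

In both formulas, every quantified variable is allocated or equal to $\nil$, so both
are established. From a satisfiable unfolding tree of $\psi$, delete the two top nodes
and the $O(\ell)$ nodes of $\pr{seg}_\Sigma$ or $\pr{eq}$. What remains satisfies the
conditions of Lemma~\ref{lem:pointer}, so $c(\psi)=O(\ell)$.\qed

\end{document}
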